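\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{key}{Keywords}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\cN{\mathcal{N}}
\def\mc{\mathsf{h}}

\title{\sc Symmetry and shape results for the second eigenvalue under a perimeter constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the sets which minimize the second Dirichlet eigenvalue of the Laplacian among open subsets of $\R^N$ of given perimeter. We prove that, for every $N\ge2$, each minimizer is symmetric about an axis and has smooth boundary. Moreover, for $N\geq 3$, we show that its sections orthogonal to the axis are balls and that it is never convex. The proofs treat the two signs of a second eigenfunction as the components of a competing system.
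\end{abstract}

\begin{key}
Axial symmetry, competing components, Dirichlet eigenvalues, perimeter constraint, polarization, shape optimization.
\end{key}

\section{Introduction}

Let $N\ge 2$. For an open set $\Omega\subset\R^N$ with $0<|\Omega|<\infty$, let $\lambda_1(\Omega)\le\lambda_2(\Omega)\le\dots$ be the Dirichlet eigenvalues of the Laplacian, and let $P(\Omega)$ be the perimeter in the sense of De Giorgi. This paper deals with the problem
\begin{equation}\label{eq:problem}
\min\bigl\{J(\Omega):\ \Omega\subset\R^N\text{ open},\ 0<|\Omega|<\infty\bigr\},\qquad J(\Omega):=P(\Omega)^{\frac{2}{N-1}}\lambda_2(\Omega).
\end{equation}
By scaling, this amounts to minimizing $\lambda_2$ at given perimeter. Solutions of \eqref{eq:problem} will be called \emph{optimal sets}. If the volume is prescribed instead, the classical solution is a pair of equal balls. For \eqref{eq:problem} no explicit solution is known.

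The problem was studied by Bucur, Buttazzo and Henrot \cite{BBH}. They proved that in the plane optimal sets exist, are convex and smooth, and have exactly two boundary points of zero curvature. De Philippis and Velichkov \cite{DV} obtained existence in all dimensions, as well as regularity outside a closed set of dimension at most $N-8$; see also \cite{Bog,DLPV} for further regularity results. Numerical computations \cite{AF,BO,BBH} show a planar optimal set with two axes of symmetry and, in three dimensions, a non-convex solid of revolution. The question of symmetry goes back to \cite{BBH}. To our knowledge, no symmetry of optimal sets has been proved in any dimension, not even a single reflection in the plane, and the failure of convexity has remained a numerical observation. The difficulty is that the nodal domains of a second eigenfunction may overlap when they are symmetrized.

Since $P$ does not detect null sets, we need to fix a representative. We call an optimal set \emph{normalized} if it equals the set of its points of density one. Every optimal set agrees with a normalized one up to a null set (see Theorem~\ref{thm:DV} below). Eigenfunctions are always extended by zero, and we write $x=(x',x_N)\in\R^{N-1}\times\R$. Our first main result is the following.

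\begin{thm}\label{thm:symmetry}
Let $N\ge2$, let $\Omega$ be a normalized optimal set and let $u$ be an eigenfunction for $\lambda_2(\Omega)$. Then, after a rigid motion, $\Omega$ and $u$ are invariant under $(x',x_N)\mapsto(Ax',x_N)$ for every $A\in O(N-1)$.
\end{thm}

Thus a planar optimal set has an axis of symmetry, and in higher dimensions an optimal set is a solid of revolution. Our second result shows, in particular, that the singular set allowed by \cite{DV} for $N\ge8$ is empty. We denote by $\nu$ the outer normal and by $\mc$ the sum of the principal curvatures, which is positive for a ball.

\begin{thm}\label{thm:regularity}
Let $\Omega$ and $u$ be as in Theorem~\ref{thm:symmetry}, with $\|u\|_{L^2}=1$. Then:
\begin{itemize}
\item[(i)] neither $\{u>0\}$ nor $\{u<0\}$ is relatively compact in $\Omega$;
\item[(ii)] $\partial\Omega$ is a hypersurface of class $C^\infty$, the eigenvalue $\lambda_2(\Omega)$ is simple, and
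\begin{equation}\label{eq:optimality}
|\nabla u|^2=\frac{2\lambda_2(\Omega)}{(N-1)P(\Omega)}\,\mc\qquad\text{on }\partial\Omega.
\end{equation}
\end{itemize}
\end{thm}

For $N=2$ these properties are known \cite{BBH}. Our last result describes the shape in higher dimensions, where it differs from the planar one.

\begin{thm}\label{thm:shape}
Let $N\ge3$. In the coordinates of Theorem~\ref{thm:symmetry}, there are $z_0<z_1$ and a positive function $\rho\in C^\infty(z_0,z_1)$ such that
\begin{equation}\label{eq:shape}
\Omega=\{x:\ z_0<x_N<z_1,\ |x'|<\rho(x_N)\}.
\end{equation}
Moreover, $\partial_\nu u$ changes sign on $\partial\Omega$, and $\partial\Omega$ has a parallel along which the curvature of the meridians is negative. In particular, $\Omega$ is not convex.
\end{thm}

We stress that we do not prove the remaining symmetry seen in the computations, namely the reflection across a hyperplane orthogonal to the axis. In the plane we therefore obtain one of the two expected axes. Uniqueness of the optimal set is left open as well.

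Our approach has features in common with the work of Tavares and Weth \cite{TW} on ground states of two competing equations. There, each component satisfies its own Nehari condition and may be rescaled independently of the other. This shows that a suitably rearranged pair is again a ground state. The new pair then solves the equations, which forces the rearrangement to be trivial. The rearrangement in \cite{TW} polarizes the two components in opposite directions; for nodal solutions of a single equation see also \cite{BWW}. We argue similarly with $(u^+,u^-)$, letting the domain change together with the pair.

Opposite polarization may increase the perimeter of the union of the supports. We can use it when one nodal domain stays away from the boundary, and this gives Theorem~\ref{thm:regularity}(i). The use of slightly displaced hyperplanes for such a purpose is due to Bobkov and Kolonitskii \cite{BK}, who work in a fixed domain (see also \cite{Bob}). For Theorem~\ref{thm:symmetry} we fold the pair across a hyperplane instead. Folding across bisecting hyperplanes is a method of Lopes \cite{Lop} and Mari\c{s} \cite{Mar}, and it is also used for soap bubbles \cite{Hut}. The usual minimax formula for $\lambda_2$ would require us to bisect three quantities, which is too many to produce an axis. The pair $(u^+,u^-)$ has only two Nehari conditions. However, both quantities to be bisected then have total value zero, so every hyperplane missing $\Omega$ bisects them. Lemma~\ref{lem:BU} removes these trivial solutions.

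Section~\ref{sec:prelim} contains preliminaries and a characterization of optimal sets in terms of pairs. In Section~\ref{sec:symmetry} we prove Theorem~\ref{thm:symmetry}. Section~\ref{sec:regularity} is devoted to Theorem~\ref{thm:regularity}, and Section~\ref{sec:shape} to Theorem~\ref{thm:shape}.

\section{Some preliminaries and a characterization of the optimal perimeter}\label{sec:prelim}

We begin by recalling the results of \cite{DV}. The inequality \eqref{eq:almost} is the step through which regularity is obtained there; see also \cite{DLPV}.

\begin{thm}[\cite{DV}]\label{thm:DV}
Problem \eqref{eq:problem} has a solution. If $D$ is an optimal set, then the set $\Omega$ of its points of density one is open, bounded and connected. Moreover, there are $C,r_0>0$ such that
\begin{equation}\label{eq:almost}
P(\Omega)\le P(E)+Cr^N\qquad\text{whenever } E\triangle\Omega\Subset B_r(x),\ r<r_0 .
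\end{equation}
\end{thm}

Here $D\subset\Omega$ and $|\Omega\setminus D|=0$, so $\Omega$ is optimal as well. We will use the following standard consequences of \eqref{eq:almost} (see \cite{Tam}).
\begin{itemize}
\item[(R1)] Both $\Omega$ and its complement satisfy uniform density estimates at every point of $\partial\Omega$. In particular, the eigenfunctions of $\Omega$ are continuous on $\R^N$.
\item[(R2)] The set $\Sigma$ of points near which $\partial\Omega$ is not a $C^{1,\alpha}$ graph, for some $\alpha>0$, is closed and has dimension at most $N-8$. It is empty if $N\le7$.
\item[(R3)] At each $x\in\partial\Omega$, a sequence of blow-ups of $\Omega$ converges to a nontrivial perimeter minimizing cone. If this cone is a half-space, then $x\notin\Sigma$.
\end{itemize}

For the rest of the paper we fix a normalized optimal set $\Omega$ and an eigenfunction $u$ for $\lambda:=\lambda_2(\Omega)$. We put $u^\pm=\max\{\pm u,0\}$ and $\Omega_\pm=\{u^\pm>0\}$. By Courant's theorem, $\Omega_+$ and $\Omega_-$ are nonempty and connected. For $w\in H^1(\R^N)$ and measurable $A\subset\R^N$ let
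\[
Q_A(w):=\int_A\bigl(|\nabla w|^2-\lambda w^2\bigr)\,dx,\qquad Q:=Q_{\R^N},
\]
and consider the Nehari type set
\[
\cN:=\bigl\{(f,g):\ f,g\in H^1(\R^N)\cap C_c(\R^N)\setminus\{0\},\ f,g\ge0,\ fg\equiv0,\ Q(f)\le0,\ Q(g)\le 0\bigr\}.
\]
Testing the equation for $u$ with $u^\pm$ gives $Q(u^\pm)=0$, so $(u^+,u^-)\in\cN$. We say that a bounded open set $D$ \emph{carries} $(f,g)$ if $f$ and $g$ vanish outside $D$.

\begin{prop}\label{prop:pairs}
Let $D$ be a bounded open set which carries some $(f,g)\in\cN$. Then $P(D)\ge P(\Omega)$. If equality holds, then the sets $\{f>0\}$ and $\{g>0\}$ are connected, and $f$, $g$ are real analytic on them, respectively.
\end{prop}

\begin{proof}
The functions $f,g$ are continuous and vanish outside $D$, so they belong to $H^1_0(D)$. Since $fg\equiv0$, we have
\begin{equation}\label{eq:span}
Q(af-bg)=a^2Q(f)+b^2Q(g)\le0\qquad\text{for all }a,b\in\R .
\end{equation}
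Hence $\lambda_2(D)\le\lambda$, and $J(D)\ge J(\Omega)$ yields $P(D)\ge P(\Omega)$.

Suppose that $P(D)=P(\Omega)$. Then $D$ is optimal. Its normalized representative $\widetilde D\supset D$ is connected by Theorem~\ref{thm:DV}, and $\lambda_2(\widetilde D)=\lambda$. Let $\varphi>0$ be a first eigenfunction of $\widetilde D$, and choose $a,b>0$ with $\int(af-bg)\varphi\,dx=0$. By \eqref{eq:span}, $af-bg$ minimizes the Rayleigh quotient on the orthogonal complement of $\varphi$ in $H^1_0(\widetilde D)$. It is therefore a second eigenfunction of $\widetilde D$. Such a function is analytic in $\widetilde D$ and has exactly two nodal domains.
\end{proof}

In the case of equality, the rearranged pair will be identified by means of the next lemma.

\begin{lemma}\label{lem:continuation}
Let $w_1,w_2\in C(\R^N)$ be nonnegative. Suppose that $\{w_i>0\}$ is connected and that $w_i$ is real analytic there, for $i=1,2$. If $w_1=w_2>0$ on a nonempty open set, then $w_1\equiv w_2$.
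\end{lemma}

\begin{proof}
Let $W$ be a component of $\{w_1>0\}\cap\{w_2>0\}$ which meets this open set. Then $w_1=w_2$ on $W$, and hence on $\overline W$. At each point of $\partial W$ one of the two functions vanishes, so both do. Thus $W$ is open and relatively closed in each of the sets $\{w_i>0\}$, and it coincides with both.
\end{proof}

\section{The symmetry result}\label{sec:symmetry}

For a closed half-space $H$, not necessarily bounded by a hyperplane through the origin, let $\sigma_H$ be the reflection across $\partial H$ and let $\widehat H=\sigma_H(H)$. We call $H$ \emph{balanced} if each of the sets $\Omega_\pm$ meets the interiors of both $H$ and $\widehat H$, and
\[
Q_H(u^+)=Q_H(u^-)=0 .
\]
Since $Q(u^\pm)=0$, the half-space $\widehat H$ is then balanced too.

\begin{lemma}\label{lem:fold}
If $H$ is balanced, then $u\circ\sigma_H=u$.
\end{lemma}

\begin{proof}
Let $\pi_H$ be the map which equals the identity on $H$ and $\sigma_H$ on $\widehat H$. The sets $D_H:=\pi_H^{-1}(\Omega)$ and $D_{\widehat H}:=\pi_{\widehat H}^{-1}(\Omega)$ are open and bounded. Take smooth functions $\chi_n\to\chi_\Omega$ in $L^1$ with $\int|\nabla\chi_n|\to P(\Omega)$. We have
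\[
\int|\nabla(\chi_n\circ\pi_H)|\,dx+\int|\nabla(\chi_n\circ\pi_{\widehat H})|\,dx=2\int|\nabla\chi_n|\,dx ,
\]
so $P(D_H)+P(D_{\widehat H})\le2P(\Omega)$ by lower semicontinuity. Exchanging $H$ and $\widehat H$ if necessary, we may assume that $P(D_H)\le P(\Omega)$.

Put $f=u^+\circ\pi_H$ and $g=u^-\circ\pi_H$. These functions are nontrivial, $fg\equiv0$, and
\[
Q(f)=2Q_H(u^+)=0,\qquad Q(g)=2Q_H(u^-)=0 .
\]
Hence $(f,g)\in\cN$, and this pair is carried by $D_H$. So we are in the equality case of Proposition~\ref{prop:pairs}. Since $f=u^+>0$ on $\Omega_+\cap\operatorname{int}H$, Lemma~\ref{lem:continuation} gives $f\equiv u^+$. In the same way $g\equiv u^-$. As $f$ and $g$ are invariant under $\sigma_H$, the claim follows.
\end{proof}

\begin{lemma}\label{lem:BU}
For every two-dimensional linear subspace $V\subset\R^N$ there is a balanced half-space whose normal lies in $V$.
\end{lemma}

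\begin{proof}
Let $S$ be the unit circle of $V$ and let $\delta=\lambda^{-1/2}$. For $w\in\{u^+,u^-\}$ and $(e,t)\in S\times\R$ define
\[
a_w(e)=\inf_{\{w>0\}}x\cdot e,\qquad b_w(e)=\sup_{\{w>0\}}x\cdot e,\qquad G_w(e,t)=Q_{\{x\cdot e\le t\}}(w).
\]
These functions are continuous. Moreover $a_w(-e)=-b_w(e)$, and $G_w(-e,-t)=-G_w(e,t)$ because $Q(w)=0$.

We apply two one-dimensional Poincar\'e inequalities along the lines parallel to $e$. The one for functions vanishing at both endpoints, together with $Q(w)=0$, gives
\begin{equation}\label{eq:width}
b_w(e)-a_w(e)\ge\pi\delta>2\delta .
\end{equation}
The one for functions vanishing at one endpoint gives, for $t\le a_w(e)+\delta$,
\begin{equation}\label{eq:edge}
\lambda\int_{\{x\cdot e\le t\}}w^2\,dx\le\frac4{\pi^2}\int_{\{x\cdot e\le t\}}|\nabla w|^2\,dx,\qquad\text{and so}\qquad G_w(e,t)\ge0 .
\end{equation}
Now consider
\[
\Gamma_w(e,t):=G_w(e,t)+\bigl(a_w(e)+\delta-t\bigr)^+-\bigl(t-b_w(e)+\delta\bigr)^+ .
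\]
This function is continuous, and $\Gamma_w(-e,-t)=-\Gamma_w(e,t)$. By \eqref{eq:width} and \eqref{eq:edge}, it is positive for $t<a_w(e)+\delta$. By oddness, it is negative for $t>b_w(e)-\delta$. Between these values it equals $G_w$. Consequently,
\begin{equation}\label{eq:zeros}
\Gamma_w(e,t)=0\quad\Longrightarrow\quad a_w(e)<t<b_w(e)\ \text{ and }\ G_w(e,t)=0 .
\end{equation}

The map $(e,t)\mapsto(e,t)/\sqrt{1+t^2}$ identifies $S\times\R$ with a two-sphere minus its poles, and $(e,t)\mapsto(-e,-t)$ becomes the antipodal map. As $t\to\pm\infty$, we have $\Gamma_w\to\mp\infty$ uniformly in $e$. Hence $(\arctan\Gamma_{u^+},\arctan\Gamma_{u^-})$ extends to a continuous odd map from the sphere to $\R^2$ which does not vanish at the poles. By the Borsuk--Ulam theorem it has a zero $(e,t)\in S\times\R$. The half-space $\{x\cdot e\le t\}$ is balanced by \eqref{eq:zeros}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symmetry}]
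We apply Lemma~\ref{lem:BU} $N-1$ times, each time choosing $V$ orthogonal to the normals already found. This yields $N-1$ balanced half-spaces with mutually orthogonal normals. After a rigid motion they are $\{x_i\le0\}$, $i=1,\dots,N-1$. By Lemma~\ref{lem:fold},
\[
u(-x',x_N)=u(x',x_N).
\]

Let $e$ be any unit vector with $e_N=0$, and let $H=\{x\cdot e\le0\}$. The isometry $x\mapsto(-x',x_N)$ preserves $u^\pm$ and exchanges $H$ and $\widehat H$. Thus each of $\Omega_\pm$ meets the interiors of both half-spaces, and $Q_H(u^\pm)=\frac12Q(u^\pm)=0$. So $H$ is balanced, and $u\circ\sigma_H=u$ by Lemma~\ref{lem:fold}. These reflections generate $O(N-1)$, which proves the invariance of $u$. Finally, $u\ne0$ a.e.\ in $\Omega$ by analyticity. Hence $\Omega$ is the set of points of density one of $\{u\neq0\}$, and it is invariant as well.
\end{proof}

\section{The nodal domains and the regularity of the boundary}\label{sec:regularity}

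From now on we use the coordinates of Theorem~\ref{thm:symmetry}. The polarization of a function $w$ with respect to a half-space $H$ is
\[
w_H=\max\{w,w\circ\sigma_H\}\ \text{ in }H,\qquad w_H=\min\{w,w\circ\sigma_H\}\ \text{ in }\R^N\setminus H .
\]
It preserves continuity, the $L^2$ norm and the Dirichlet integral, and polarizing a characteristic function does not increase the perimeter (see \cite{BS}).

\begin{proof}[Proof of Theorem~\ref{thm:regularity}(i)]
Since $u$ may be replaced by $-u$, it suffices to exclude that $\overline{\Omega_+}\subset\Omega$. Suppose that this inclusion holds. Let $t>0$, $H=\{x_1\le t\}$, $\sigma=\sigma_H$ and $\tau=(2t,0,\dots,0)$. As $u$ is even in $x_1$, we have $\sigma(\Omega_\pm)=\Omega_\pm+\tau$. We fix $t$ so small that $\sigma(\Omega_+)\subset\Omega$.

We polarize the two components in opposite directions and let the domain follow the second one:
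\[
f=(u^+)_{\widehat H},\qquad g=(u^-)_H,\qquad D=\bigl(\Omega\cap\sigma(\Omega)\bigr)\cup\bigl((\Omega\cup\sigma(\Omega))\cap\operatorname{int}H\bigr).
\]
Then $fg\equiv0$ and $Q(f)=Q(g)=0$, so $(f,g)\in\cN$. The set $D$ is open and $\chi_D=(\chi_\Omega)_H$. Hence $P(D)\le P(\Omega)$, and $g$ vanishes outside $D$. The same is true of $f$, because
\[
\{f>0\}\subset\Omega_+\cup\sigma(\Omega_+)\subset\Omega\cap\sigma(\Omega).
\]
So we are again in the equality case of Proposition~\ref{prop:pairs}.

Let $m_\pm=\sup_{\Omega_\pm}x_1=-\inf_{\Omega_\pm}x_1>0$. On the nonempty open set $(\Omega_++\tau)\cap\{x_1>\max\{m_+,t\}\}$ we have $f=u^+\circ\sigma>0$. On the nonempty open set $\Omega_-\cap\{x_1<\min\{0,2t-m_-\}\}$ we have $g=u^->0$. Lemma~\ref{lem:continuation} now gives
\[
f\equiv u^+\circ\sigma\qquad\text{and}\qquad g\equiv u^- .
\]
Since $fg\equiv0$, the open set $\Omega_++\tau\subset\Omega$ does not meet $\Omega_-$. The zero set of $u$ in $\Omega$ has no interior, so $\Omega_++\tau\subset\overline{\Omega_+}$. This yields $m_++2t\le m_+$, a contradiction.
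\end{proof}

\begin{lemma}\label{lem:sigma}
The singular set $\Sigma$ is empty.
\end{lemma}

\begin{proof}
By (R2) we may assume that $N\ge8$. The set $\Sigma$ is invariant under $O(N-1)$, and the orbit of a point off the axis has dimension $N-2>N-8$. So $\Sigma$ is contained in the axis.

Let $x\in\partial\Omega$ lie on the axis, and let $K$ be a cone as in (R3). It is invariant under $O(N-1)$. Its singular set also has dimension at most $N-8$, and therefore lies on the axis. Off the axis, $\partial K$ is thus a nonempty smooth minimal hypersurface, invariant under rotations and dilations. It is consequently a union of cones $\{y_N=m|y'|,\ y'\ne0\}$ with $m\in\R$. Such a cone has zero mean curvature only if $m=0$. Hence $K$ is a half-space, and $x\notin\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regularity}(ii)]
The rest of the argument is standard (compare \cite{BBH,Hen}). By Lemma~\ref{lem:sigma}, $\Omega$ is of class $C^{1,\alpha}$, so its eigenfunctions belong to $C^{1,\alpha}(\overline\Omega)$. Let $\varphi$ be a first eigenfunction, and let $v$ be any second eigenfunction with $\|v\|_{L^2}=1$. For $X\in C_c^\infty(\R^N,\R^N)$ and small $|t|$, put $\Phi_t=\mathrm{id}+tX$. Let $\mu(t)$ be the maximum of the Rayleigh quotient on the span of $\varphi\circ\Phi_t^{-1}$ and $v\circ\Phi_t^{-1}$. Then $\lambda_2(\Phi_t(\Omega))\le\mu(t)$ and $\mu(0)=\lambda$.

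The number $\mu(t)$ is the larger eigenvalue of a $2\times2$ problem which depends smoothly on $t$. It is simple at $t=0$, since $\lambda_1(\Omega)<\lambda$. Hence $\mu$ is differentiable at $0$, and
\[
\mu'(0)=\int_\Omega\bigl[(|\nabla v|^2-\lambda v^2)\operatorname{div}X-2\nabla v\cdot DX\,\nabla v\bigr]dx=-\int_{\partial\Omega}|\nabla v|^2X\cdot\nu .
\]
The last equality holds because the integrand is the divergence of $(|\nabla v|^2-\lambda v^2)X-2(X\cdot\nabla v)\nabla v$. By optimality, $t\mapsto P(\Phi_t(\Omega))^{2/(N-1)}\mu(t)$ has a minimum at $0$. Therefore
\[
\int_{\partial\Omega}|\nabla v|^2X\cdot\nu=\frac{2\lambda}{(N-1)P(\Omega)}\int_{\partial\Omega}\operatorname{div}_{\partial\Omega}X .
\]
This is the weak form of \eqref{eq:optimality} for $v$. Applying Schauder estimates alternately to this equation and to the eigenvalue equation, we find that $\partial\Omega$ is of class $C^\infty$, that $v\in C^\infty(\overline\Omega)$, and that \eqref{eq:optimality} holds pointwise.

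Next we note that
\begin{equation}\label{eq:ucp}
\text{the gradient of an eigenfunction cannot vanish on a nonempty open subset of }\partial\Omega .
\end{equation}
Otherwise its extension by zero would solve the equation across that subset, and would vanish identically by analyticity. If $v_1,v_2$ were orthonormal second eigenfunctions, then \eqref{eq:optimality} would give $|\partial_\nu v_1|=|\partial_\nu v_2|$ on $\partial\Omega$. Near a point where $\partial_\nu v_1\neq0$, one of the eigenfunctions $v_1\pm v_2$ would then violate \eqref{eq:ucp}. So $\lambda$ is simple.
\end{proof}

\section{The shape of optimal sets in higher dimensions}\label{sec:shape}

In this section $N\ge3$, and we write $r=|x'|$ and $z=x_N$. By \eqref{eq:optimality} and \eqref{eq:ucp}, we have $\mc\ge0$, and $\mc$ does not vanish on any nonempty open subset of $\partial\Omega$.

The plane of the variables $x_1,x_N$ is transversal to $\partial\Omega$, because by symmetry it contains the normal at each intersection point. We call the part of this intersection with $x_1\ge0$ the \emph{meridian}. It is a compact smooth one-dimensional manifold. Its boundary consists of its points on the axis, which it meets orthogonally.

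\begin{lemma}\label{lem:arc}
The meridian is a single arc with both endpoints on the axis.
\end{lemma}

\begin{proof}
First we show that $\partial\Omega$ is connected. Each of its components separates $\R^N$ into a bounded and an unbounded region, and $\Omega$ lies in one of the two. It lies in the bounded region for at most one component. So if $\partial\Omega$ is disconnected, some component encloses a bounded region $K$ disjoint from $\Omega$. Then $\Omega\cup\overline K$ is open, carries $(u^+,u^-)$ and has smaller perimeter than $\Omega$. This contradicts Proposition~\ref{prop:pairs}.

The meridian is therefore connected, and it remains to exclude that it is a closed curve disjoint from the axis. In that case $\overline\Omega$ does not meet the axis, and we may fix $0<c<\min_{\overline\Omega}r^{N-1}$. Define
\[
T(x',z)=\Bigl(R(r)\frac{x'}{r},\,z\Bigr),\qquad R(r)=(r^{N-1}-c)^{\frac1{N-1}} .
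\]
Then $R<r$ and $R'=(r/R)^{N-2}>1$, and $T$ is a volume preserving diffeomorphism near $\overline\Omega$. The functions $u^\pm$ depend only on $(r,z)$. So composition with $T^{-1}$ divides their radial derivatives by $R'$ and leaves their $z$-derivatives unchanged. Thus $(u^+\circ T^{-1},u^-\circ T^{-1})$ belongs to $\cN$, and it is carried by $T(\Omega)$. On the other hand, integrating along the meridian $(r(s),z(s))$, on which $z$ is not constant, we get
\[
\frac{P(T(\Omega))}{|S^{N-2}|}=\int\sqrt{r^{2N-4}\dot r^2+R(r)^{2N-4}\dot z^2}\,ds<\int r^{N-2}\sqrt{\dot r^2+\dot z^2}\,ds=\frac{P(\Omega)}{|S^{N-2}|}.
\]
This again contradicts Proposition~\ref{prop:pairs}.
\end{proof}

We parametrize the meridian by arc length $s\in[0,L]$, starting from its lower endpoint. We write $(\dot r,\dot z)=(\cos\theta,\sin\theta)$ with $\theta$ smooth and $\theta(0)=0$. Together with its mirror image, the meridian forms a smooth Jordan curve with positive orientation. Hence $\theta(L)=\pi$ by the theorem of turning tangents. The outer normal is $(\sin\theta,-\cos\theta)$. The principal curvatures are $\dot\theta$ and, with multiplicity $N-2$, $\sin\theta/r$. So
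\begin{equation}\label{eq:ode}
\dot\theta+(N-2)\frac{\sin\theta}{r}=\mc\ge0\qquad\text{in }(0,L).
\end{equation}

\begin{lemma}\label{lem:angle}
We have $0<\theta<\pi$ in $(0,L)$.
\end{lemma}

\begin{proof}
The function $y=r^{N-2}\sin\theta$ vanishes at $0$ and at $L$, and $\dot y=r^{N-2}\mc\cos\theta$ by \eqref{eq:ode}. Since $\mc\geq 0$ does not vanish on any interval, $y$ is strictly increasing near $0$ and strictly decreasing near $L$. It follows that $0<\theta<\pi$ at all points of $(0,L)$ close to an endpoint.

By \eqref{eq:ode}, $\theta$ is a supersolution of the equation $\dot\vartheta=-(N-2)\sin\vartheta/r(s)$. The right-hand side is Lipschitz in $\vartheta$, locally uniformly in $s\in(0,L)$, and the constants $0$ and $\pi$ are solutions. By comparison, $\theta$ remains positive in $(0,L)$. Likewise, if $\theta(s_0)\ge\pi$ for some $s_0\in(0,L)$, then $\theta\ge\pi$ on $[s_0,L)$, contrary to its behavior near $L$.
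\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
By Lemma~\ref{lem:angle}, $\dot z>0$ in $(0,L)$. This gives \eqref{eq:shape}, and it shows that $\nu_1\ge0$ on $\partial\Omega\cap\{x_1>0\}$.

Next we prove that $\partial_\nu u$ changes sign. This sharpens Theorem~\ref{thm:regularity}(i), which still allows a degenerate contact with the boundary. We use the limit $t\to0$ of the polarization in that proof: on $\{x_1>0\}$, the quotients $(u_{\{x_1\ge t\}}-u)/(2t)$ converge in $\Omega$ to $(\partial_1u)^-$. In this form the argument is due to Payne \cite{Pay} (see also \cite{Dam}).

Suppose that $\partial_\nu u$ does not change sign. Replacing $u$ by $-u$ if necessary, we may assume that $\partial_\nu u\ge0$. Let $D=\Omega\cap\{x_1>0\}$ and $\psi=\partial_1u\in C^\infty(\overline\Omega)$. Then $-\Delta\psi=\lambda\psi$ in $D$. Moreover, $\psi=0$ on $\{x_1=0\}$ and $\psi=\nu_1\partial_\nu u\ge0$ on the rest of $\partial D$. The function $u$ is positive at some point of $D$, and it vanishes where the ray from that point in the $x_1$-direction leaves $\Omega$. So $\psi$ is negative somewhere in $D$. Hence $\psi^-\in H^1_0(D)\setminus\{0\}$, and testing the equation with $\psi^-$ gives $\lambda_1(D)\le\lambda$.

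The odd extension of a first eigenfunction of $D$ is a sign-changing eigenfunction of $\Omega$. Its eigenvalue $\lambda_1(D)$ is therefore at least $\lambda$, and so it equals $\lambda$. This is impossible, since $\lambda$ is simple and $u$ is even in $x_1$.

Thus $\partial_\nu u$, which is a continuous function of $s$, takes both signs. It vanishes at some $s_*\in(0,L)$, and $\mc(s_*)=0$ by \eqref{eq:optimality}. From \eqref{eq:ode} and Lemma~\ref{lem:angle} we conclude that
\[
\dot\theta(s_*)=-(N-2)\frac{\sin\theta(s_*)}{r(s_*)}<0 .
\]
So the meridians have negative curvature along the parallel $s=s_*$, and $\Omega$ is not convex.
\end{proof}

\end{document}
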